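\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\val}{\operatorname{val}_p}
\newcommand{\ps}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Algebraicity of hypergeometric functions modulo $p$]
{A Short Proof of the Algebraicity\\ of Hypergeometric Functions Modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a hypergeometric function with rational parameters can be reduced modulo a
prime $p$, then its reduction is algebraic. We give a short and self-contained
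proof, valid for all parameters and all primes. It rests on the observation
that the rescalings $a\,g(bx)$ of a power series have only finitely many
reductions that are not polynomials. We also explain how to compute an
annihilating polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Write $(\gamma)_k=\gamma(\gamma+1)\cdots(\gamma+k-1)$ for the
\emph{Pochhammer symbol}. This note is about the \emph{hypergeometric function}
\[
 h(x)=\sum_{k\ge0}h_kx^k,\qquad
 h_k=\frac{(\alpha_1)_k\cdots(\alpha_n)_k}{(\beta_1)_k\cdots(\beta_m)_k},
\]
whose \emph{top parameters} $\alpha_i$ and \emph{bottom parameters} $\beta_j$
are rational numbers outside $-\N=\{0,-1,-2,\dots\}$. The classical series
${}_nF_m$ are obtained by appending a bottom parameter $1$. A top parameter in
$-\N$ would only make the series terminate.

Let $p$ be a prime and let $\Zp$ be the ring of rational numbers with
denominator prime to $p$. A series $f\in\Q\ps x$ has \emph{good reduction} at
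$p$ if it lies in $\Zp\ps x$, and we then denote its image in $\Fp\ps x$ by
$\bar f$. Although $h$ is usually transcendental over $\Q(x)$, the series
$\bar h$ is algebraic over $\Fp(x)$ whenever it exists.

This phenomenon goes back to Christol~\cite{Chr86,Chr86a}. Vargas-Montoya
obtained it with degree bounds for series ${}_nF_{n-1}$ whose top and bottom
parameters are distinct modulo $\Z$, first through Frobenius
structures~\cite{Var21} and then, for large $p$, by an explicit
construction~\cite{Var24}. The construction was refined in~\cite{CFV25}, again
for large $p$. The statement with no restriction on the parameters or on the
prime is the theorem of Caruso and F\"urnsinn~\cite[\S3.3]{CF26}, whose proof
is the closest to ours.

Their argument starts by finding the growth rate of the $p$-adic valuation of
$h_k$, in order to set aside a degenerate case. It then rewrites each section
of $\bar h$ as a monomial times a hypergeometric series, by locating a
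coefficient of least valuation and shifting the parameters accordingly. A
second finite set of parameters and an induction are needed to keep track of
these shifts.

\subsection*{Our contributions}

We prove the theorem of Caruso and F\"urnsinn (Theorem~\ref{th:algebraic})
without any of these steps. The idea is to consider sections only up to
rescaling $g(x)\mapsto a\,g(bx)$, and never to ask what $a$ and $b$ are. The
sections of $h$, of all levels at once, then fall into finitely many classes
(Subsection~\ref{ssec:classes}). Each class has only finitely many reductions
that are not polynomials (Subsection~\ref{ssec:rescaling}), and polynomials do
no harm in the final dimension count (Subsection~\ref{ssec:algebraicity}).

The simplification comes from Lemma~\ref{lem:rescaling}, which we have not
seen used in this context. The other ingredients are known. For $q=p$,
Lemma~\ref{lem:block} is the congruence of Dwork type used
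in~\cite[\S3.2]{CF26}, from which we also take the notion of multiplicative
congruence. The finiteness of the set of parameters it produces appears
in~\cite{CFV25,CF26}. The dimension count is the standard one from the easy
direction of Christol's theorem on automatic sequences~\cite{Chr79,CKMR80}.
We prove all of them below.

Section~\ref{sec:algorithms} is not needed for the theorem. It shows that the
same congruence computes valuations and annihilating polynomials, as the
algorithms of~\cite{CF26} do. We aim there at brevity, and do not recover the
complexity estimates of~\cite{CF26}.

\section{Sections (the multiplicative picture)}

Throughout, $p$ is a fixed prime and $\val$ is the $p$-adic valuation. The
letter $q$ stands for a power of $p$, possibly $1$, and $r$ for an integer with
$0\le r<q$. The \emph{sections} of a series $f=\sum_kf_kx^k$ are the series
\[
 \Lambda_{q,r}f=\sum_{k\ge0}f_{qk+r}\,x^k .
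\]
Good reduction is not assumed in this section.

\subsection{Pochhammer symbols}

For $a,b\in\Q^\times$, we write $a\sim b$ if $a/b\in1+p\Zp$. This
\emph{multiplicative congruence} is compatible with products and quotients.
Congruent numbers have the same valuation, and the same reduction modulo $p$
if they lie in $\Zp$. Moreover, $a+b\sim a$ whenever $\val(b)>\val(a)$.

\begin{lemma}\label{lem:block}
Let $\gamma\in\Q\setminus(-\N)$ and $k\ge0$.
\begin{enumerate}
\item[(a)] If $\gamma\notin\Zp$, then $(\gamma)_k\sim\gamma^k$.
\item[(b)] If $\gamma\in\Zp$, let $q\gamma'$ be the only element of $q\Zp$
among $\gamma+r,\dots,\gamma+r+q-1$. Then $\gamma'\notin-\N$ and
\[
 (\gamma)_{qk+r}\sim(\gamma)_r\cdot(q!)^k\cdot(\gamma')_k .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), every factor $\gamma+i$ satisfies $\gamma+i\sim\gamma$.

In case (b), the quotient $(\gamma)_{q(k+1)+r}/(\gamma)_{qk+r}$ is a product of
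$q$ nonzero factors, one in each residue class modulo $q\Zp$. The factor in the
class of $0$ is $q(\gamma'+k)$; in particular $\gamma'+k\ne0$. For $0<j<q$, the
factor in the class of $j$ is $\sim j$, because $\val(j)<\val(q)$. Hence the
quotient is $\sim q!\,(\gamma'+k)$, and we conclude by induction on $k$.
\end{proof}

\subsection{Similarity classes}\label{ssec:classes}

\begin{definition}
Two series $f$ and $g$ with coefficients in $\Q^\times$ are \emph{similar} if
there exist $a,b\in\Q^\times$ such that $f_k\sim ab^kg_k$ for all $k\ge0$.
\end{definition}

Similarity is an equivalence relation, and it is compatible with
coefficientwise products and quotients.

\begin{proposition}\label{prop:classes}
As $q$ and $r$ vary, the sections $\Lambda_{q,r}h$ fall into finitely many
similarity classes.
\end{proposition}

\begin{proof}
By compatibility with products and quotients, it suffices to treat the case
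$h_k=(\gamma)_k$. We apply Lemma~\ref{lem:block}. If $\gamma\notin\Zp$, all
sections are similar to $\sum_kx^k$. If $\gamma\in\Zp$, each section is similar
to some $\sum_k(\gamma')_kx^k$. Writing $d$ for the denominator of $\gamma$, we
have
\begin{equation}\label{eq:bounded}
 d\gamma'\in\Z[1/p]\cap\Zp=\Z,\qquad
 |\gamma'|\le\frac{|\gamma|+2(q-1)}{q}\le\max(|\gamma|,2).
\end{equation}
So $\gamma'$ takes only finitely many values.
\end{proof}

\section{Reduction modulo $p$}

\subsection{Rescaling}\label{ssec:rescaling}

The next lemma has nothing to do with hypergeometric functions.

\begin{lemma}\label{lem:rescaling}
Among the reductions of the members of a similarity class that have good
reduction, at most $(p-1)^2$ are not polynomials.
\end{lemma}

\begin{proof}
Let $f$ and $g$ have good reduction, with $f_k\sim ab^kg_k$, and assume that
neither $\bar f$ nor $\bar g$ is a polynomial. The affine function
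\[
 k\longmapsto\val(a)+k\val(b)=\val(f_k)-\val(g_k)
\]
is nonnegative at the infinitely many $k$ with $\val(g_k)=0$, and nonpositive
at the infinitely many $k$ with $\val(f_k)=0$. It therefore vanishes
identically. Thus $a$ and $b$ are units of $\Zp$, and
$\bar f(x)=\bar a\,\bar g(\bar bx)$ with $\bar a,\bar b\in\Fp^\times$. Once $g$
is fixed, this leaves at most $(p-1)^2$ possibilities for $\bar f$.
\end{proof}

\subsection{Algebraicity}\label{ssec:algebraicity}

\begin{theorem}\label{th:algebraic}
Let $h$ be any hypergeometric function with rational parameters, and let $p$ be
any prime at which $h$ has good reduction. Then $\bar h$ is algebraic over
$\Fp(x)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:classes} and Lemma~\ref{lem:rescaling}, only finitely
many distinct sections of $\bar h$ are not polynomials. Let $f_1,\dots,f_N$ be
these series together with the constant $1$. Every section of $\bar h$ is then
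an $\Fp[x]$-multiple of some $f_i$. Since $f(x^q)=f(x)^q$ in $\Fp\ps x$, we get
\[
 \bar h=\sum_{r=0}^{q-1}x^r\,(\Lambda_{q,r}\bar h)^q
 \;\in\;\sum_{i=1}^N\Fp[x]\cdot f_i^{\,q}
\]
for every $q$. Taking $q=p^{N-e}$ and raising to the power $p^e$ gives
\begin{equation}\label{eq:span}
 \bar h^{\,p^e}\in\sum_{i=1}^N\Fp[x]\cdot f_i^{\,p^N}\qquad(0\le e\le N).
\end{equation}
The $N+1$ series $\bar h,\bar h^{\,p},\dots,\bar h^{\,p^N}$ thus lie in an
$\Fp(x)$-vector space of dimension at most $N$. A nontrivial linear relation
between them is an algebraic equation for $\bar h$.
\end{proof}

\subsection{An example}

Take $p=2$, no top parameter, and the bottom parameters $\frac12$ and $2$. Here
$n\ne m$ and $p$ divides the denominator of a parameter. We have
$h_k\sim2^k/(k+1)!$, so Legendre's formula shows that
$\operatorname{val}_2(h_k)+1$ is the sum of the binary digits of $k+1$. Hence
$h$ has good reduction and $\bar h=\sum_{j\ge0}x^{2^j-1}$.

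For $\gamma=2$, Lemma~\ref{lem:block} gives $\gamma'=1$ if $r<q-1$, and
$\gamma'=2$ if $r=q-1$. The sections of the first kind are similar to
$\sum_kx^k/k!$ and reduce to $0$ or $1$. Those of the second kind are similar
to $h$ and reduce to $\bar h$. Taking $q=2$, we find $\bar h=1+x\bar h^2$.

\section{Algorithms}\label{sec:algorithms}

For computations we need the constants that similarity forgets. Let $h^\circ$
be the series obtained from $h$ by deleting the parameters outside $\Zp$. Let
$\lambda$ be the product of the deleted top parameters divided by the product
of the deleted bottom ones, so that $h_k\sim\lambda^kh^\circ_k$. If $h^\circ$
has $n^\circ$ top and $m^\circ$ bottom parameters, we set
\[
 \delta=n^\circ-m^\circ,\qquad \nu_0=-\frac{\delta}{p-1}.
\]
Let $d$ be the least common denominator of the parameters of $h^\circ$, and let
$B\ge2$ bound their absolute values. We denote by $G$ the finite set of
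hypergeometric series, given by their parameters, with $n^\circ$ top and
$m^\circ$ bottom parameters in $\frac1d\Z\cap[-B,B]$ and outside $-\N$.
By~\eqref{eq:bounded}, applying $\gamma\mapsto\gamma'$ to the parameters of
$g\in G$ produces a series $g^{(q,r)}\in G$. Lemma~\ref{lem:block} gives
\begin{equation}\label{eq:explicit}
 g_{qk+r}\sim g_r\cdot(q!)^{\delta k}\cdot g^{(q,r)}_k .
\end{equation}

\subsection{Valuations}

For $g\in G$, put $w_g(k)=\val(g_k)+\nu_0k$. Since $\delta+p\nu_0=\nu_0$, the
case $q=p$ of~\eqref{eq:explicit} yields
\[
 w_g(pk+r)=w_g(r)+w_{g^{(p,r)}}(k)\qquad(0\le r<p).
\]
Consider the graph with vertex set $G$ that has, for each $g$ and each digit
$r$, an edge $g\to g^{(p,r)}$ with label $r$ and weight $w_g(r)$. As
$w_g(0)=0$, the number $w_g(k)$ is the weight of the walk from $g$ labelled by
the base-$p$ digits of $k$, least significant first. In particular, if $W$
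bounds the absolute values of the edge weights, then
\begin{equation}\label{eq:log}
 |w_g(k)|\le W(1+\log_pk)\qquad(k\ge1).
\end{equation}

\begin{proposition}\label{prop:valuation}
Given $g\in G$ and $\nu\in\Q$, one can compute
$\inf_{k\ge0}\,(\val(g_k)+\nu k)$ and, when it is finite, an index at which it
is attained.
\end{proposition}

\begin{proof}
We have to minimize $w_g(k)+\varepsilon k$, where $\varepsilon=\nu-\nu_0$. If
$\varepsilon<0$, the infimum is $-\infty$ by~\eqref{eq:log}. If
$\varepsilon>0$, then \eqref{eq:log} gives a bound beyond which all values
exceed the value $0$ taken at $k=0$, and a finite search suffices. If
$\varepsilon=0$, we are looking for a lightest walk starting at $g$. The
infimum is $-\infty$ if a cycle of negative weight can be reached from $g$.
Otherwise it is attained by one of the finitely many walks without repeated
vertices.
\end{proof}

The same problem for $h$ reduces to this one, because
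$\val(h_k)=\val(h^\circ_k)+k\val(\lambda)$. In particular, good reduction is
decidable.

\subsection{Annihilating polynomials}

\begin{proposition}
If $h$ has good reduction at $p$, one can compute a nonzero polynomial
$P\in\Fp[x,y]$ such that $P(x,\bar h)=0$.
\end{proposition}

\begin{proof}
We have $\val(h_k)=w_{h^\circ}(k)+\varepsilon k$ with
$\varepsilon=\val(\lambda)-\nu_0$. By~\eqref{eq:log}, good reduction forces
$\varepsilon\ge0$. If $\varepsilon>0$, the same estimate shows that $\bar h$ is
a polynomial and bounds its degree, and we return $y-\bar h$.

Suppose now that $\varepsilon=0$, so that $\nu_0$ is an integer. For each
$g\in G$ such that $w_g$ is bounded below, Proposition~\ref{prop:valuation}
provides an index $t=t(g)$ minimizing $w_g$. For $0<u<p$, the series
\[
 f_{g,u}=\sum_{k\ge0}(up^{\nu_0})^{k-t}\,\frac{g_k}{g_t}\,x^k \bmod p
\]
is well defined, since its $k$-th coefficient before reduction has valuation
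$w_g(k)-w_g(t)\ge0$.

Given $q$ and $r$, Equation~\eqref{eq:explicit} shows that
$h_{qk+r}\sim h_rb^kg_k$, with $g=(h^\circ)^{(q,r)}$ and
$b=\lambda^q(q!)^\delta$. We have
$\val(b)=q\nu_0+\delta\frac{q-1}{p-1}=\nu_0$, so $b\sim up^{\nu_0}$ for some
$0<u<p$. Moreover, $w_g$ is bounded below by $-\val(h_r)$. Comparing the
indices $k$ and $t=t(g)$, we obtain
\[
 \Lambda_{q,r}\bar h=\bar h_{qt+r}\cdot f_{g,u}.
\]
We can therefore run the proof of Theorem~\ref{th:algebraic} with the $f_{g,u}$
in the role of $f_1,\dots,f_N$. The coefficients in~\eqref{eq:span} are now
explicit, and form an $(N+1)\times N$ matrix over $\Fp[x]$. We compute a
nonzero vector $(c_0,\dots,c_N)\in\Fp[x]^{N+1}$ in its left kernel and return
$P=\sum_{e=0}^Nc_e(x)\,y^{p^e}$.
\end{proof}

\end{document}
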